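\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Van}{Van}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Local Radon inversion]{Local inversion of Radon transforms on compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all reflective submanifolds $Y$ of irreducible compact symmetric spaces for which the Radon transform over the translates of $Y$ has a local inversion formula in the sense of Gelfand. Besides the known transforms on Grassmannians and on the Cayley plane there are exactly three infinite families and three isolated examples. We give the inversion formula in every case. In rank two we find transforms $R$ that can be inverted locally although $R'R$ has no differential inverse.
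\end{abstract}

\maketitle

\section{Introduction}

Let $X=U/K$ be an irreducible Riemannian symmetric space of compact type. Let $Y\subset X$ be a \emph{reflective} submanifold, that is, a connected component of the fixed point set of an involutive isometry, with $0<\dim Y<\dim X$. The translates of $Y$ form a second compact symmetric space $\Xi$, and integration against invariant probability measures defines the Radon transforms
\begin{equation}
Rf(y)=\int_{x\in y}f(x)\,dx,\qquad R'F(x)=\int_{y\ni x}F(y)\,dy .
\end{equation}
These are the transforms that Helgason's theory of double fibrations attaches to two commuting involutions of $U$.

Fix a point $o\in Y$. We say that $R$ has a \emph{local inversion formula} if there is a distribution $T$ on $\Xi$, supported on $\{y\in\Xi: o\in y\}$, such that
\begin{equation}\label{=local}
f(o)=T(Rf)\quad\text{for all } f\in C^\infty(X).
\end{equation}
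In other words, $f(o)$ is recovered from finitely many derivatives of $Rf$ at the submanifolds through $o$. For example, Sahi and Zhang \cite{SZ} consider the Grassmannians $Gr_r(\mathbb F^{r'})\subset Gr_r(\mathbb F^n)$, $r'\le n-r$, over $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ of real dimension $d$. When $d(r'-r)$ is even they invert $R'R$ by a Capelli-type differential operator, and this gives a formula of the form \eqref{=local}.

Gelfand's problem in integral geometry is to find the families of submanifolds that admit such a formula. Our first result solves it for all pairs $(X,Y)$ as above.

\begin{theorem}\label{ThA}
The transform $R$ has a local inversion formula if and only if $(X,Y)$ is, up to isometry and scaling, one of the following pairs.
\[
\begin{array}{|c|l|l|c|c|}\hline
 & X & Y & m & l\\ \hline
1 & Gr_r(\mathbb F^n) & Gr_r(\mathbb F^{r'}) & d(n-2r) & d(r'-r)/2\\
2 & SO(2r+1) & \mathbb RP^{2r} & 2 & 1\\
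3 & SO(4r+2)/U(2r+1) & \mathbb CP^{2r} & 4 & 2\\
4 & Gr_2(\mathbb H^4)/\mathbb Z_2 & (S^4\times S^4)/\mathbb Z_2 & 4 & 2\\
5 & E_6/Spin(10)U(1) & SO(10)/SO(8)SO(2) & 8 & 4\\
6 & \mathbb OP^2 & \mathbb OP^1 & 8 & 4\\ \hline
7 & Gr_2(\mathbb C^{2n+1}) & \mathbb CP^{n-1}\times\mathbb CP^{n} & 4n-6 & n-1\\
8 & SO(5) & Gr_2(\mathbb R^5) & 2 & 1\\ \hline
\end{array}
\]
In line $1$ we require $r<r'\le n-r$ and $l\in\mathbb Z$, in lines $2$ and $3$ we take $r\geq 2$, and in line $7$ we take $n\ge2$. In lines $2$ and $8$, $Y$ is the conjugacy class of $\operatorname{diag}(-I_{2r},1)$ and of $\operatorname{diag}(-I_2,I_3)$ respectively.
\end{theorem}

Necessity is established in Theorem \ref{Th:nec} and Proposition \ref{Prop:list}. No assumption is made on the order or on the form of $T$.

Each $X$ in the table has restricted root system $B_r$ or $BC_r$, where $r$ is its rank, and $m$ is the multiplicity of the short roots $\pm e_i$. The $U$-types $V_\mu$ in $L^2(X)$ are indexed by partitions $\mu$ with at most $r$ parts, all even. Let $\rho$ be the half sum of the positive roots, and let $C_l$ be the invariant differential operator on $X$ whose Harish-Chandra image is
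\begin{equation}\label{=cl}
c_l(z)=\prod\nolimits_{i=1}^r\prod\nolimits_{j=0}^{l-1}\big[z_i^2-(m/2-1-2j)^2\big].
\end{equation}
Our second result supplies the inversion formulas.

\begin{theorem}\label{ThB}
In lines $1$--$6$ we have $C_lR'R=c_l(\rho)I$, with $c_l(\rho)\neq0$. In lines $7$ and $8$ a local inversion formula is given by the distribution \eqref{=S}. In these two lines the eigenvalue of $R'R$ on $V_\mu$ is a constant multiple of
\[
\frac{1}{c_l(z)\,\big(z_1-(-1)^{(\mu_1+\mu_2)/2}z_2\big)^2},\qquad z=\mu+\rho,
\]
so no differential operator inverts $R'R$.
\end{theorem}

This combines Theorems \ref{Th:inv1} and \ref{Th:inv2}. In particular, in rank different from two, every transform that can be inverted locally is inverted by an operator of Capelli type.

Gelfand's problem goes back to \cite{Ge}, and \cite{GGG} is a general account. Results for families of curves can be found in \cite{GGiS}, and a $\mathcal D$-module approach in \cite{Go}. The rank one entries of the table, including line 6, are due to Helgason \cite{He1}. Line 1 in higher rank is the subject of \cite{GGS,Gr,Ka,Ru}, and in the form \eqref{=cl} it is the theorem of \cite{SZ}. Transforms over geodesics and flats in general compact symmetric spaces are studied in \cite{He4,GJ}. We have not found lines 2--5, 7, 8, or the completeness of the list, in the literature.

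Section \ref{sec:Jacobi} translates the problem into one about the values of Heckman--Opdam Jacobi polynomials at a point of order at most two. Section \ref{sec:asym} derives arithmetic restrictions from the asymptotics of these values. The classification is carried out in section \ref{sec:class}, and the inversion formulas are proved in section \ref{sec:inv}.

The proof of necessity runs as follows. A local inversion formula amounts to an identity $\psi(\mu)\tau(\mu)=G(\mu)$. Here $\psi(\mu)$ is the value of a Jacobi polynomial at a fixed point, $\tau(\mu)$ is a fixed derivative at the same point, and $G$ is a quotient of products of Gamma functions. We extract three consequences. First, $\psi$ and $1/\psi$ both satisfy linear recurrences, which forces congruences between root multiplicities. Second, the leading term of $\psi$ must factor into roots on each parity class of weights. Third, $1/\psi$ can involve only those parity characters that occur in $\psi$. Together with injectivity, these conditions leave only the pairs in the table.

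\section{Reflective submanifolds and Jacobi polynomials}\label{sec:Jacobi}

Throughout, $\doteq$ denotes equality up to a non-zero factor independent of $\mu$. For the structure theory and the tables of restricted roots we use \cite{He2}, and for spherical representations \cite[Ch.~V]{He3}.

\subsection{Plane wave decompositions}

Let $U$ be the universal cover of the identity component of the isometry group of $X$. Let $K$ be the stabilizer of $o$, and $K^\circ$ its identity component. The geodesic symmetry at $o$ and the reflection in $Y$ induce commuting involutions $\theta,\sigma$ of $U$, with eigenspace decompositions
\[
\mathfrak u=\fk+\fp=\fh+\fq .
\]
The group $H=U^\sigma$ is connected and $Y=H\cdot o$. The tangent space of $Y$ at $o$ is $\fp\cap\fh$ and the normal space is $\fn=\fp\cap\fq$. We put $H_o=H\cap K$ and write $f^H$ for the $H$-average of a function on $X$. Let $\phi_\mu\in V_\mu$ be the spherical functions, with $\phi_\mu(o)=1$. The eigenvalue of $R'R$ on $V_\mu$ is
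\[
\gamma_\mu=\phi_\mu^H(o).
\]

\begin{lemma}\label{Lem:plane}
The following are equivalent.
\begin{enumerate}
\item $R$ has a local inversion formula.
\item There is an $H$-invariant distribution $S$ on $X$, supported on $Y$, with $S(\phi_\mu)=1$ for all $\mu$.
\item There is an $H_o$-invariant polynomial $Q$ on $\fn^*$ with $\partial(Q)(\phi_\mu^H\circ\Exp)(0)=1$ for all $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $Y$ is $H'=(H'\cap K)H$. Averaging, we may take $T$ to be $K$-invariant and $S$ to be $H'$-invariant. Both kinds of distributions correspond to distributions on $U$ that are left $K$-invariant, right $H'$-invariant, and supported on $KH'$, by means of the maps $g\mapsto gY$ and $g\mapsto g^{-1}o$. It suffices to test \eqref{=local} on $K$-invariant $f$. For these we put $\check f(go)=f(g^{-1}o)$ and get $Rf(gY)=\check f^H(g^{-1}o)$, so that $T(Rf)=S(\check f)$. This proves that (1) and (2) are equivalent. The equivalence with (3) holds because $H$-invariant functions near $Y$ are the same as $H_o$-invariant functions near $0\in\fn$.
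\end{proof}

\emph{From here to the end of section \ref{sec:class} we assume that $R$ has a local inversion formula, and we fix $Q$.} Then $R$ is injective, so $\gamma_\mu\ne0$ and every $V_\mu$ contains a non-zero $H$-invariant function.

\subsection{Spherical vectors}

\begin{lemma}
The normal space $\fn$ contains a Cartan subspace $\fa$ of $\fp$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $X$ and let $\mathfrak b\subset\fn$ be maximal abelian. The torus $\Exp\mathfrak b$ meets every $H$-orbit \cite{Ho,Ma}. Hence the functions $\phi_\mu^H$ with $|\mu|\le n$, whose number is of order $n^r$, restrict to linearly independent trigonometric polynomials on it, with frequencies of norm at most $n$. Therefore $\dim\mathfrak b=r$.
\end{proof}

Let $\Sigma\subset\fa^*$ be the restricted root system, with root spaces $\fk_\alpha,\fp_\alpha$ of dimension $m_\alpha$. We write $\Sigma_0$ for the indivisible roots, $W$ for the Weyl group and $L$ for the root lattice, and we scale the inner product to be integral on $L$. The index $\mu$ runs over the dominant elements of the character lattice $\Lambda$ of the torus $\Exp\fa$. We have $\Lambda\supset 2L$, with equality precisely when $X$ is the adjoint space. The restriction to $\fa$ of a function in $V_\mu$ is a combination of exponentials $e^{i\nu}$ with $\nu\le\mu$ and $\nu\in\mu+2L$.

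Let $v_\mu\in V_\mu$ be a unit highest weight vector. It is fixed by the centralizer $M$ of $\fa$ in $K^\circ$. The following functions are compact versions of the Poisson kernels of Oshima and Sekiguchi \cite{OS}.

\begin{lemma}\label{Lem:Phi}
The $H$-fixed vectors in $V_\mu$ form a line, spanned by a vector $\eta_\mu$ with $\ip{v_\mu}{\eta_\mu}=1$. The function $\Phi_\mu(g)=\ip{gv_\mu}{\eta_\mu}$ is real on $K^\circ$, and
\begin{equation}\label{=Phi}
\Phi_{\mu+\nu}=\Phi_\mu\Phi_\nu,\qquad \Phi_\mu(g)^2=\ip{\sigma(g)^{-1}g\,v_\mu}{v_\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B\subset U_{\mathbb C}$ be the parabolic subgroup defined by the positive restricted roots. Since $\sigma=-1$ on $\fa$, the group $\sigma(B)$ is opposite to $B$, and $H_{\mathbb C}B$ is open. Thus a left $H$-invariant matrix coefficient that transforms on the right by a given character of $B$ is determined by its value at the identity. This gives the first assertion and both identities in \eqref{=Phi}. Finally $\ip{gv_\mu}{v_\mu}$ is positive on the open Bruhat cell of the non-compact dual group, hence non-negative on $K^\circ$. So $\Phi_\mu^2\ge0$ on $K^\circ$.
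\end{proof}

We define
\begin{gather*}
\Psi_\mu(go)=\int_{K^\circ}\Phi_\mu(gk)\,dk,\qquad
\psi(\mu)=\Psi_\mu(o),\qquad \tau(\mu)=\partial(Q)(\Psi_\mu\circ\Exp)(0),\\
\kappa_\mu=\int_{K^\circ}\ip{kv_\mu}{v_\mu}\,dk,\qquad
\kappa'_\mu=\int_{H}\ip{hv_\mu}{v_\mu}\,dh,\qquad G(\mu)=\kappa_\mu/\kappa'_\mu .
\end{gather*}
The $K^\circ$-average of $v_\mu$ is $\kappa_\mu^{1/2}u$ for a unit spherical vector $u$, and $|\eta_\mu|^{-2}=\kappa'_\mu$. Projecting $u$ onto $\eta_\mu$ gives $\phi_\mu^H=\psi(\mu)\Psi_\mu/G(\mu)$. Therefore Lemma \ref{Lem:plane} yields our basic identity
\begin{equation}\label{=key}
\psi(\mu)\,\tau(\mu)=G(\mu).
\end{equation}
We choose representatives of $W$ in $K^\circ$. Then the coefficient of $e^{iw\mu}$ in $\Psi_\mu\circ\Exp$ is $\kappa_\mu\Phi_\mu(w)$. In particular the coefficient of $e^{i\mu}$ is not zero.

\subsection{Jacobi polynomials}

Let $t_\alpha=\dim(\fp_\alpha\cap\fh)=\dim(\fk_\alpha\cap\fq)$ be the multiplicity of $\alpha$ in the tangent space of $Y$, and put
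\[
J(Z)=\prod\nolimits_{\alpha>0}|\sin\alpha(Z)|^{m_\alpha-t_\alpha}\,|\cos\alpha(Z)|^{t_\alpha},\qquad Z\in\fa .
\]
We use the following facts from \cite{Ho,Ma,GT}. On $H$-invariant functions the invariant measure is a multiple of $J\,dZ$, and the Laplacian is $J^{-1}\operatorname{div}(J\nabla)$. The reflections in the affine hyperplanes on which $J$ vanishes are induced by elements of $H$, and they preserve $J$. The orbit space of $H$ on $U/K^\circ$ is the quotient of $\fa$ by the group they generate.

We say that $X$ is of \emph{type B} if $\Sigma$ is $B_r$ or $BC_r$ with $r\ge1$; this includes $A_1$ and $C_2$. The multiplicities of $e_i$, $e_i\pm e_j$, $2e_i$ are then denoted by $m$, $d$, $m'$, where $m>0$ and $m'\ge0$.

\begin{lemma}\label{Lem:pure}
Let $\alpha\in\Sigma_0$. Then $t_{2\alpha}=0$. Moreover $t_\alpha\in\{0,m_\alpha\}$, unless $X$ is of type B and $\alpha=\pm e_i$.
\end{lemma}

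\begin{proof}
If $0<t_\alpha<m_\alpha$, then $J$ vanishes on $\alpha=0$ and on $\alpha=\pi/2$. Composing the two reflections, we see that every $\Psi_\mu\circ\Exp$ has period $\frac\pi2\alpha^\vee$, and hence so does every $e^{i\mu}$ with $\mu\in2L$. Thus $\beta(\alpha^\vee)$ is even for all roots $\beta$, which characterizes the roots $\pm e_i$ in type B. If $t_{2\alpha}>0$, then $J$ vanishes on $\alpha=\pi/4$ and on one of $\alpha=0$, $\alpha=\pi/2$. We get the period $\frac\pi4\alpha^\vee$, which is impossible for $\mu=2\alpha$.
\end{proof}

Choose $\zeta\in\fa$ such that each simple root takes the value $0$ or $\pi/2$ on $\zeta$, and $J(Z-\zeta)$ vanishes on the walls of the positive chamber. Then $J(Z-\zeta)$ and $\Psi_\mu(\Exp(Z-\zeta))$ are $W$-invariant. The latter is an eigenfunction of the radial Laplacian with leading exponent $\mu$. Hence it is a multiple of the Heckman--Opdam Jacobi polynomial $P_\mu=e^{i\mu}+\cdots$ for the weight $J(Z-\zeta)$; see \cite{HS}. Comparing coefficients, we obtain
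\begin{equation}\label{=psiP}
\psi(\mu)=\kappa_\mu e^{-i\mu(\zeta)}P_\mu(\zeta),\qquad
\chi_w(\mu):=\Phi_\mu(w)=e^{i(w\mu-\mu)(\zeta)}.
\end{equation}
On $2L$ the $\chi_w$ are sign characters, trivial on $4L$. Jacobi polynomials with rational multiplicities have rational coefficients, and $\kappa_\mu$ is the reciprocal of the value of such a polynomial at $0$. Thus
\begin{equation}\label{=rat}
\psi(\mu)\in\mathbb Q\quad\text{for }\mu\in2L .
\end{equation}

If $X$ is not of type B, then $J(Z-\zeta)=\prod|\sin\alpha(Z)|^{m_\alpha}$ by Lemma \ref{Lem:pure}. In this case $t_\alpha$ is $0$ or $m_\alpha$ according as $e^{2i\alpha(\zeta)}$ is $1$ or $-1$.

If $X$ is of type B, then for some $m_\pm\geq0$ with $m_++m_-=m$ we have
\[
J(Z-\zeta)=\prod_{i<j}|\sin(Z_i-Z_j)\sin(Z_i+Z_j)|^d\prod_i|\sin Z_i|^{m_+}|\cos Z_i|^{m_-}|\sin 2Z_i|^{m'} .
\]
In the variables $u_i=\cos 2Z_i$ the weight becomes a multiple of
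\begin{equation}\label{=weight}
\prod_{i<j}|u_i-u_j|^d\prod_i(1-u_i)^a(1+u_i)^b,\quad a=\tfrac{m_++m'-1}2,\quad b=\tfrac{m_-+m'-1}2 .
\end{equation}
At $\zeta$ all $u_i$ are $\pm1$, and we let $r_\pm$ be the number of coordinates equal to $\pm1$. We have $t_{e_i}=m_\mp$ if $u_i=\pm1$. Also $t_{e_i\pm e_j}$ is $0$ if $u_i=u_j$ and $d$ otherwise.

\begin{lemma}\label{Lem:B}
Suppose that $X$ is of type B.
\begin{enumerate}
\item $X$ is adjoint, and all sign changes of $\fa$ are induced by $H_o$.
\item If $r\ge2$ and $d\ge3$, then $m_\pm$ are divisible by $4$. If $d=6$ they are divisible by $8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\dim Y>0$ and $m>0$, some $t_{e_i}$ is positive. The reflection in $Z_i=\pi/2$ then gives $\psi(\mu)=e^{i\pi\mu_i}\psi(\mu)$, so $\mu_i$ is even. As $\Lambda$ is $W$-stable we get $\Lambda=2\mathbb Z^r=2L$, and $\Exp$ has period lattice $\pi\mathbb Z^r$. For each $j$ the function $J$ vanishes on $Z_j=0$ or on $Z_j=\pi/2$. Modulo $\pi\mathbb Z^r$ both reflections are the sign change of $Z_j$.

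(2) For $\xi\in\fk_{e_1-e_2}$, the square of $\operatorname{ad}\xi$ on $\fp_{e_1}+\fp_{e_2}$ is a fixed negative multiple of $|\xi|^2$, because the relevant root strings have length two. Also $\sigma$ is a scalar on $\fk_{e_1-e_2}$. So the two $\sigma$-eigenspaces in $\fp_{e_1}$ are modules over the even Clifford algebra of $\mathbb R^d$. This algebra contains $\mathbb H$ if $d\ge3$, and it is $Mat_{4\times4}(\mathbb C)$ if $d=6$.
\end{proof}

By (1), in type B the $P_\mu$ are symmetric polynomials in $u$. We are therefore free to add $\pi/2$ to all coordinates of $\zeta$, which interchanges $(r_+,m_+)$ with $(r_-,m_-)$.

\section{Asymptotics and congruences}\label{sec:asym}

\subsection{Symbols}

Let $\mathcal R_0$ be the ring of polynomials in $\mu$ with the linear forms $\ip\mu\alpha$, $\alpha\in\Sigma_0^+$, inverted. Let $\mathcal R$ be the ring of functions on the open positive chamber obtained by adjoining their square roots. A \emph{monomial} is a non-zero multiple of $\prod\ip\mu\alpha^{s_\alpha}$ with $s_\alpha\in\frac12\mathbb Z$. A \emph{symbol} is a formal series of homogeneous elements of $\mathcal R$ of decreasing degrees. Symbols form an integral domain.

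By a \emph{parity class} we mean the set of dominant weights in a coset of $4L$ in $2L$. A function on a parity class \emph{has symbol} $s$ if $s$ gives its asymptotic expansion along each ray $\mu_0+n\lambda$, with $\mu_0$ in the class and $\lambda\in4L$ regular dominant.

The numbers $\kappa_\mu$ and $\kappa'_\mu$ are values of the Harish-Chandra $c$-functions of $(U,K)$ and $(U,H)$, and are given by the Gindikin--Karpelevich formula \cite{He3}. For $(U,H)$ one uses a Cartan subspace of $\fq$ containing $\fa$, and the roots restricting to $\alpha$ have total multiplicity $m_\alpha$. By Stirling's formula both numbers have symbols, independent of the parity class, whose leading terms are multiples of $\prod_{\alpha>0}\ip\mu\alpha^{-m_\alpha/2}$. Hence $G$ has a symbol whose leading term is a non-zero constant. Moreover $G(\mu+\lambda)/G(\mu)$ is rational in $\mu$.

Let $Q_0$ be the restriction to $\fa^*$ of the top homogeneous part of $Q$. It is non-zero, since $\fa$ meets every $H_o$-orbit in $\fn$. Put
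\[
A_w(\mu)=\prod\nolimits_{\alpha\in\Sigma_0^+}\ip\mu\alpha^{-t_{w\alpha}/2},\qquad w\in W .
\]
The next proof follows the pattern of the known asymptotics for spherical functions \cite{DKV,Cl}.

\begin{proposition}\label{Prop:asym}
There are symbols $\psi_w,\tau_w$ such that, on every parity class, $\psi$ and $\tau$ have the symbols $\sum_w\chi_w\psi_w$ and $\sum_w\chi_w\tau_w$. Up to a common positive constant, the leading terms of $\psi_w$ and $\tau_w$ are $A_w(\mu)$ and $A_w(\mu)Q_0(iw\mu)$. Within each of these symbols the degrees differ by integers.
\end{proposition}

\begin{proof}
We apply Laplace's method to the integrals over $K^\circ$ defining $\psi$ and $\tau$. Let $\lambda$ be regular. By \eqref{=Phi} we have $|\Phi_\lambda(k)|\le1$, with equality if and only if $\sigma(k)^{-1}k\in M$. This condition says that $\Ad(k)\fa\subset\fn$. The maximal abelian subspaces of $\fn$ are conjugate under $K^\circ\cap H$, so the maximum is attained exactly on the union of the sets $(K^\circ\cap H)wM$. The complement of a neighbourhood of this union contributes an exponentially small amount along the ray $\mu_0+n\lambda$.

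Both integrands are left $(K^\circ\cap H)$-invariant and right $M$-invariant. Near $w$ we may therefore integrate over the transversal $\exp(\xi)w$, where $\xi=\sum\xi_\alpha$ with $\xi_\alpha\in\fk_\alpha\cap\fq$, against a density independent of $w$. By \eqref{=Phi} the function $\log(\Phi_\mu/\chi_w(\mu))$ is linear in $\mu$ near $w$. The usual $\mathfrak{sl}_2$ computation gives
\[
\Phi_\mu(\exp(\xi)w)^2=\ip{\exp(2\xi)wv_\mu}{wv_\mu}
=1-c\sum\nolimits_{\alpha>0}|\ip{w\mu}\alpha|\,|\xi_\alpha|^2+O(|\xi|^3)
\]
with $c>0$. The Hessian is thus non-degenerate and diagonal in a fixed basis, and its eigenvalues are multiples of the $\ip\mu\alpha$. The Gaussian integral produces $A_w$, and every further term of the expansion is $A_w$ times a homogeneous element of $\mathcal R_0$. This proves the claim for $\psi$.

Applying $\partial(Q)$ to $\Phi_\mu(\exp(Z)k)$ at $Z=0$ multiplies the integrand by a polynomial in $\mu$ of degree $\deg Q$ with smooth coefficients. At $k=w$ the differential in $Z\in\fn$ of $\log\Phi_\mu$ is $iw\mu$, again by \eqref{=Phi}. So the top part of this polynomial at $w$ is $Q_0(iw\mu)$, which proves the claim for $\tau$.
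\end{proof}

\begin{corollary}\label{Cor:unit}
On each parity class the symbol of $\psi$ is non-zero. If its leading term is a monomial times a polynomial $N$, then $N$ is a constant multiple of a product of roots.
\end{corollary}

\begin{proof}
By \eqref{=key} the leading terms of $\psi$ and $\tau$ multiply to a non-zero constant, so $N$ is invertible in $\mathcal R$. The ring $\mathcal R$ is a free $\mathcal R_0$-module with a basis containing $1$. Hence $N$ is invertible in $\mathcal R_0$.
\end{proof}

\subsection{Congruences for the tangent multiplicities}

A sequence is \emph{P-recursive} if it satisfies a non-trivial linear recurrence with polynomial coefficients. Such sequences form a ring. We need the following theorem of Benzaghou--B\'ezivin and van der Put--Singer \cite{BB}, \cite[Ch.~4]{PS}: \emph{if $f(n)$ and $1/f(n)$ are both P-recursive, then there is an integer $q\geq1$ such that, on each residue class modulo $q$, the ratio $f(n+q)/f(n)$ agrees with a rational function for large $n$.}

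\begin{proposition}\label{Prop:cong}
We have $t_{w\alpha}\equiv t_\alpha \pmod 2$ for all $w\in W$ and $\alpha\in\Sigma_0$. If all these congruences hold modulo $4$, then $t$ is $W$-invariant.
\end{proposition}

\begin{proof}
We may assume $r\ge2$. On the parity class of $0$ all $\chi_w$ equal $1$. Up to a positive constant the symbol of $\psi$ is then $N+N_1+\cdots$, where $N=\sum_wA_w>0$ has degree $-e=-\frac12\dim Y$ and $N_1$ has degree $-e-1$.

Let $\mu_0,\lambda\in4L$ be dominant, with $\lambda$ regular, and put $f(n)=\psi(\mu_0+n\lambda)$. The generating function of $f$ is $\int_{K^\circ}\Phi_{\mu_0}(1-z\Phi_\lambda)^{-1}dk$. This is a period of a rational differential form depending rationally on $z$, so it satisfies a Picard--Fuchs equation. Thus $f$ is P-recursive. By the Leibniz rule the same argument applies to $\tau(\mu_0+n\lambda)$. By \eqref{=key}, $1/f=\tau/G$ is P-recursive as well.

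It follows that for some $q$ the ratio $f(n+q)/f(n)$ is a rational function of $n$ for large $n\in q\mathbb Z$. By \eqref{=rat} this function has rational coefficients. On the other hand,
\[
\frac{f(n+q)}{f(n)}=1-\frac{eq}n+\frac{\frac12e(e+1)q^2-\beta q}{n^2}+O(n^{-3}),\qquad
\beta=\frac{\partial_{\mu_0}N(\lambda)+N_1(\lambda)}{N(\lambda)} .
\]
Hence $\beta\in\mathbb Q$. Subtracting the value of $\beta$ for $\mu_0=0$, we get
\begin{equation}\label{=logder}
\partial_{\mu_0}N(\lambda)/N(\lambda)\in\mathbb Q .
\end{equation}

Now group the $A_w$ according to the parities of the numbers $t_{w\alpha}$. This writes $N=\sum_j F_j\sqrt{D_j}$, where the $D_j$ are distinct square-free products of roots, and the $F_j$ are rational functions over $\mathbb Q$ that are positive on the chamber. Choose distinct large primes $\ell_\alpha$, $\alpha\in\Sigma_0^+$. By the Chinese remainder theorem there is a Zariski dense set of $\lambda$ for which each $\ell_\alpha$ divides $\ip\lambda\alpha$ exactly once and divides no other $\ip\lambda{\alpha'}$, $\alpha'\in\Sigma_0^+$. For such $\lambda$ the numbers $\sqrt{D_j(\lambda)}$ are linearly independent over $\mathbb Q$. So \eqref{=logder} shows that the rational functions $\partial_{\mu_0}\log(F_j\sqrt{D_j})$ do not depend on $j$. As $\mu_0$ is arbitrary, the functions $F_j\sqrt{D_j}$ are proportional. Therefore there is only one of them, which is the first assertion.

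For the second assertion let $t^*_\alpha=\max_wt_{w\alpha}$. Then $N$ is a monomial times the polynomial
\[
\Pi=\sum\nolimits_w\prod\nolimits_{\alpha\in\Sigma_0^+}\ip\mu\alpha^{(t^*_\alpha-t_{w\alpha})/2}.
\]
All exponents are even, so all terms are non-negative on $\fa^*$. For each $\alpha$ some term is not divisible by $\alpha$, and hence neither is $\Pi$. By Corollary \ref{Cor:unit} $\Pi$ is constant, that is, $t=t^*$.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{Multiplicity two}

Proposition \ref{Prop:cong} says nothing about roots of multiplicity two. For these we use exact formulas.

Let $\Delta$ be an irreducible reduced root system with root lattice $L_\Delta$ and half sum of positive roots $\varrho$. Let $s$ be a character of the weight lattice whose restriction to $L_\Delta$ has order two, and let $\Delta_s=\{\alpha\in\Delta:s(\alpha)=1\}$. For $\nu\in\varrho+L_\Delta$ define
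\[
N_\nu(z)=\sum\nolimits_w\sgn(w)\,s(w\nu)\prod\nolimits_{\alpha\in\Delta_s^+}\ip{wz}\alpha .
\]
This polynomial depends only on $\nu$ modulo $2L_\Delta$.

\begin{lemma}\label{Lem:ADE}
Suppose that $\Delta$ is $F_4$, $G_2$, or simply laced of rank at least two. Then for some $\nu$ the polynomial $N_\nu$ is not a non-zero multiple of a product of roots.
\end{lemma}

\begin{proof}
The polynomial $N_\nu$ is odd under the reflections in
\[
\Delta_\nu=\{\alpha\in\Delta:\nu(\alpha^\vee)\text{ is even}\},
\]
and its degree is less than $|\Delta^+|$. For $F_4$ and $G_2$ we can take $\nu=0$ and get $N_\nu=0$.

Now let $\Delta$ be simply laced, with $|\alpha|^2=2$, and suppose that the assertion fails. The product of the positive roots of a root system is harmonic, so $N_\nu$ is harmonic. A non-zero harmonic polynomial that vanishes on a hyperplane is odd under the corresponding reflection, and it vanishes there to first order only. Hence $N_\nu$ is a multiple of the product of the positive roots of a subsystem $\Delta'$, with $\Delta_\nu\subset\Delta'\neq\Delta$. Here $\Delta'$ is closed, as $\Delta$ is simply laced. Also $\Delta_\nu$ is the root system of a symmetric subalgebra of a compact simple Lie algebra, and such a subalgebra is maximal. Therefore $\Delta'=\Delta_\nu$, and $|\Delta_\nu|=|\Delta_s|$ for all $\nu$. In other words
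\[
\lambda\longmapsto\sum\nolimits_{\alpha>0}(-1)^{\ip\varrho\alpha}(-1)^{\ip\lambda\alpha}
\]
is constant on $L_\Delta$.

The characters $(-1)^{\ip\lambda\alpha}$ are non-trivial, since the rank is at least two. Distinct positive roots $\alpha,\beta$ give the same character only if $(\alpha-\beta)/2$ is a weight. In that case $\alpha\perp\beta$, and this weight has length one. This happens only in $D_r$, $r\ge3$, where the weight is $\pm e_i$ up to triality. But then $\ip\varrho{\alpha-\beta}$ is even. So there is no cancellation in the sum, a contradiction.
\end{proof}

Next consider the weight \eqref{=weight} with $d=2$. Let $p_k(u)=e^{2ikZ}+\cdots$ be the Jacobi polynomials in one variable, and put
\[
k_i=\mu_i/2+r-i,\qquad x_i=k_i+\tfrac{a+b+1}2=\tfrac12(\mu+\rho)_i,\qquad \varepsilon_i=(-1)^{k_i}.
\]
Writing $\Van$ for the Vandermonde determinant, we have the Berezin--Karpelevich formula \cite{BK}
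\begin{equation}\label{=BK}
P_\mu\doteq\det\big(p_{k_i}(u_j)\big)/\Van(u).
\end{equation}
The ratio $p_k^{(j)}(\pm1)/p_k(\pm1)$ is a polynomial of degree $j$ in $x^2$, where $x=k+\frac{a+b+1}2$. If $\delta=a-b$ is a non-negative integer, then
\begin{equation}\label{=ends}
p_k(1)\doteq(-1)^k\,\pi_\delta(x)\,p_k(-1),\qquad \pi_\delta(x)=\prod\nolimits_{j=0}^{\delta-1}\big(x+j-\tfrac{\delta-1}2\big).
\end{equation}
Letting $r_\pm$ of the variables tend to $\pm1$ in \eqref{=BK}, we obtain
\begin{equation}\label{=det}
P_\mu(\zeta)\doteq E_\varepsilon(x)\prod_ip_{k_i}(-1),\qquad
E_\varepsilon=\det\Big[\big(\varepsilon_i\pi_\delta(x_i)x_i^{2j}\big)_{0\le j<r_+}\ \Big|\ \big(x_i^{2j}\big)_{0\le j<r_-}\Big].
\end{equation}
The number $(-1)^kp_k(-1)$ is a quotient of Gamma functions, asymptotic to a multiple of $k^{b+1/2}$. So by \eqref{=psiP} and Corollary \ref{Cor:unit}, for every $\varepsilon$ arising from a parity class,
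\begin{equation}\label{=star}
\text{the top homogeneous part of $E_\varepsilon$ is $\doteq$ a product of roots.}
\end{equation}
These formulas also apply, with $a=b$, to $\Sigma=C_r$ when the short roots have multiplicity two.

\subsection{Necessary conditions}

\begin{theorem}\label{Th:nec}
If $R$ has a local inversion formula, then $X$ is an adjoint space of type B. After possibly interchanging the signs $\pm$, one of the following holds:
\begin{enumerate}
\item[(I)] $r_-=0$ and $m_-$ is even;
\item[(II)] $r_+=r_-=1$, $d=2$, and $m_+=m_-+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: $X$ is of type B.} Suppose not, and put $s(\alpha)=e^{2i\alpha(\zeta)}$. This is a sign character of $L$, and it is non-trivial since $\dim Y>0$. Each $W$-orbit of roots contains a triple $\alpha,\beta,\alpha+\beta$, except for the long roots of $C_r$. If $s$ is constant on an orbit containing such a triple, it equals $1$ there. Since the long roots of $C_r$ are sums of two short roots, it follows that $t$ is not $W$-invariant. By Proposition \ref{Prop:cong} some multiplicity is congruent to $2$ modulo $4$. The table of restricted roots leaves three possibilities.

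(a) \emph{$X$ is a group, not of type $C_r$.} Here $P_{2\lambda}(Z)$ is the irreducible character of highest weight $\lambda$, evaluated at $\exp 2Z$. Weyl's formula gives $P_{2\lambda}(\zeta)\doteq N_{\lambda+\varrho}(\lambda+\varrho)$ with $\Delta=\Sigma$. Now Lemma \ref{Lem:ADE} contradicts Corollary \ref{Cor:unit}.

(b) \emph{$\Sigma=C_r$ with $r\geq 3$, and the short roots have multiplicity two.} The lattice $2L$ is defined by requiring the $\mu_i/2$ to be integers with even sum. At $\zeta$ either all $u_i$ vanish or all are $\pm1$. In the first case $P_\mu(\zeta)\doteq\det(p_{k_i}^{(j)}(0))$. This is zero unless exactly $\lfloor r/2\rfloor$ of the $k_i$ are odd, and we can choose $\mu\in2L$ for which $\lfloor r/2\rfloor+2$ of them are odd. In the second case $r_+r_->0$ and $\delta=0$. In the variables $z_i=x_i^2$, the polynomials $E_\varepsilon$ are then non-zero multiples of the $N_\nu$ for $\Delta=A_{r-1}$. They are translation invariant, so they have no factor $z_i$ unless they vanish. Thus \eqref{=star} contradicts Lemma \ref{Lem:ADE}.

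(c) \emph{$\Sigma=F_4$, with multiplicity one for long roots and two for short roots.} By Proposition \ref{Prop:cong}, $s$ is constant, hence trivial, on the long roots. These span a sublattice of $L$ with quotient $\mathbb Z_2^2$, and the $W$-translates of $s$ are the three non-trivial characters $s_1,s_2,s_3$ of the quotient. Collecting terms in Proposition \ref{Prop:asym}, we can write \eqref{=key} as
\[
\Big(\sum\nolimits_js_j\psi_j\Big)\Big(\sum\nolimits_js_j\tau_j\Big)=G
\]
with non-zero symbols $\psi_j$. The symbol of $G$ is the same on all parity classes, so $\psi_i\tau_j+\psi_j\tau_i=0$ for $i\ne j$. The three ratios $\tau_j/\psi_j$ are therefore negatives of one another. Hence they vanish, which is absurd.

So $X$ is of type B, and it is adjoint by Lemma \ref{Lem:B}. By the same lemma $Q_0$ is even in each variable.

\emph{Step 2: the case $r_+r_-=0$.} We may take $r_-=0$. Then all $\chi_w$ are trivial and all $A_w$ are equal to a multiple of $\prod\mu_i^{-m_-/2}$. The function $J$ vanishes on the walls $Z_i=Z_j$, so $H_o$ induces all of $W$ and $Q_0$ is $W$-invariant. Comparing leading terms in \eqref{=key} gives $Q_0\doteq\prod\mu_i^{m_-}$. Hence $m_-$ is even, and (I) holds.

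From now on $r_+r_->0$. By Proposition \ref{Prop:cong} the number $\delta=a-b=(m_+-m_-)/2$ is an integer, and we may take $\delta\ge0$. All $\varepsilon\in\{\pm1\}^r$ arise from parity classes.

\emph{Step 3: the rank is two.} Suppose that $r\ge3$. Then $t$ takes both values $0$ and $d$ on the roots $e_i\pm e_j$, and $d\in\{1,2,4\}$. The first part of Proposition \ref{Prop:cong} excludes $d=1$. The second part, together with Lemma \ref{Lem:B}(2), excludes $d=4$. So $d=2$ and \eqref{=star} applies.

Let $\delta=2h$ be even, so that $\pi_\delta$ is a polynomial of degree $h$ in $z=x^2$. Take $\varepsilon=(1,\dots,1)$. If $h<r_-$ then $E_\varepsilon=0$. If $h\ge r_-$, the top part of $E_\varepsilon$ is $\pm\Van(z)$ times the Schur polynomial of a rectangle with $r_+<r$ rows and $h-r_-$ columns. This Schur polynomial is divisible by no $z_i$ and no $z_i-z_j$, so we must have $h=r_-$. Now take $\varepsilon=(1,\dots,1,-1)$ and expand along the last row. With $z'=(z_1,\dots,z_{r-1})$ and $\mathsf e_j$ the elementary symmetric polynomials, the top part is $\pm\Van(z')$ times
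\[
\sum\nolimits_{j<r_+}(-1)^j\mathsf e_j(z')z_r^{r-1-j}-\sum\nolimits_{j\ge r_+}(-1)^j\mathsf e_j(z')z_r^{r-1-j}.
\]
This is monic of degree $r-1$ in $z_r$, and its constant term is $\pm z_1\cdots z_{r-1}$. If it were a product of roots it would equal $\prod_{i<r}(z_r-z_i)$, but the second sum has the wrong sign.

Let $\delta$ be odd, and put $y_i=\varepsilon_ix_i$. The top part of $E_\varepsilon$ is the alternant in $y$ with exponents
\[
\{\delta,\delta+2,\dots,\delta+2r_+-2\}\cup\{0,2,\dots,2r_--2\}.
\]
It equals $\pm\Van(y)$ times a Schur polynomial that is divisible by no $y_i$ and no $y_i-y_j$. By \eqref{=star} and symmetry, this Schur polynomial is $\prod_{i<j}(y_i+y_j)^c$ for some $c\geq0$. The exponents are then $0,c+1,\dots,(r-1)(c+1)$. They include an odd number, and also two numbers that differ by $2$. Hence $c=0$.

Thus the leading term of $e^{i\mu(\zeta)}\psi$ is $\varepsilon_1\cdots\varepsilon_r\Van(y)$ times a monomial independent of $\varepsilon$. By \eqref{=key}, the leading term of $e^{i\mu(\zeta)}\tau$ is
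\[
\varepsilon_1\cdots\varepsilon_r\prod\nolimits_{i<j}(y_i+y_j)
\]
times another such monomial. On the other hand, each $e^{i\mu(\zeta)}\chi_w(\mu)=e^{i(w\mu)(\zeta)}$ is, up to a fixed sign, a product of exactly $r_-$ of the $\varepsilon_i$. So by Proposition \ref{Prop:asym} every term of $\prod_{i<j}(y_i+y_j)$ must have exactly $r_+$ odd exponents. But this product contains both
\[
y_1^2y_2\cdot y^\star\quad\text{and}\quad y_1y_2y_3\cdot y^\star,\qquad\text{where } y^\star=(y_1y_2y_3)^{r-3}\prod\nolimits_{i\ge4}y_i^{r-i},
\]
and these two terms have different numbers of odd exponents. This contradiction proves that $r=2$.

\emph{Step 4: the case $r_+=r_-=1$.} If $\delta=0$, then $P_{2e_1}\doteq u_1+u_2$ vanishes at $\zeta$, which is impossible. So $\delta\ge1$. There are two distinct characters among the $\chi_w$, one for each coset of the group of sign changes. Collect the terms of Proposition \ref{Prop:asym} accordingly into symbols $\psi_1,\psi_2,\tau_1,\tau_2$. Up to a common constant, the leading term of $\psi_j$ is
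\[
\mu_j^\delta\,(\mu_1\mu_2)^{-m_+/2}(\mu_1^2-\mu_2^2)^{-d/2}.
\]
By Corollary \ref{Cor:unit}, $\mu_1^\delta+\mu_2^\delta$ is a product of roots, so $\delta=1$. Lemma \ref{Lem:B}(2) now gives $d\le2$.

Finally \eqref{=key} says that $\psi_1\tau_2+\psi_2\tau_1=0$ and $\psi_1\tau_1+\psi_2\tau_2=G$. Hence
\[
\tau_1/\psi_1=-\tau_2/\psi_2=G/(\psi_1^2-\psi_2^2).
\]
The leading terms of the two ratios $\tau_j/\psi_j$ are $Q_0(i\mu_1,i\mu_2)$ and $Q_0(i\mu_2,i\mu_1)$. So $Q_0$ is antisymmetric, and $Q_0\doteq(\mu_1\mu_2)^{m_+}(\mu_1^2-\mu_2^2)^{d-1}$. Therefore $d$ is even, and (II) holds.
\end{proof}

\begin{proposition}\label{Prop:list}
The pairs satisfying \textup{(I)} are those in lines $1$--$6$ of Theorem \ref{ThA}, with $l=m_-/2$. The pairs satisfying \textup{(II)} are those in lines $7$ and $8$, with $l=m_+/2$.
\end{proposition}

\begin{proof}
The adjoint spaces of type B are the Grassmannians $Gr_r(\mathbb F^n)$ with $n>2r$, for which $(m,d,m')=(d(n-2r),d,d-1)$, and the spaces $X$ in lines 2--6. For the latter $(m,d,m')$ is, respectively,
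\[
(2,2,0),\quad(4,4,1),\quad(4,3,0),\quad(8,6,1),\quad(8,-,7).
\]

In case (I) the tangent space of $Y$ is a sum of subspaces $\mathfrak s_i\subset\fp_{e_i}$ of dimension $m_-$. It is stable under $\fk_\alpha\subset\fh$ for all roots $\alpha\neq\pm e_i$. For a Grassmannian this means that the $\mathfrak s_i$ are all the same $\mathbb F$-subspace of $\mathbb F^{n-2r}$, which gives line 1. For the other spaces we get $\mathfrak s_i=\fp_{e_i}$. This follows from the parity of $m_-$ in line 2, from Lemma \ref{Lem:B}(2) in lines 3--5, and from the irreducibility of $\fp_{e_1}$ under $\fk_{2e_1}$ in line 6. The corresponding involution is $\sigma=\theta\circ\Ad\exp(\pi,\dots,\pi)$, and the name of $Y$ is read off from Leung's list \cite{Le}.

In case (II), $X$ is $Gr_2(\mathbb C^n)$ with $n\ge5$, or $SO(5)$. In the first case $t_{2e_i}=0$, so $\fn$ contains the complex span of $\fa$. Hence the reflection is holomorphic, and it comes from a splitting $\mathbb C^n=\mathbb C^j\oplus\mathbb C^{n-j}$. Then $Y=\mathbb CP^{j-1}\times\mathbb CP^{n-j-1}$ and $\{m_+,m_-\}=\{2(j-2),2(n-j-2)\}$. So (II) says that $|n-2j|=1$, which is line 7. In the second case the tangent space is conjugate to $\fp_{e_2}+\fp_{e_1+e_2}+\fp_{e_1-e_2}$, which is line 8.
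\end{proof}

\section{The inversion formulas}\label{sec:inv}

We now drop the assumption of local invertibility and let $(X,Y)$ be a pair from the table. By Proposition \ref{Prop:list}, $\fn$ contains a Cartan subspace and the weight $J(Z-\zeta)$ has the form \eqref{=weight}. The description of the orbit space in section \ref{sec:Jacobi} identifies $L^2(X)^H$ with the symmetric square integrable functions of $u$. As before, an $H$-invariant function in $V_\mu$ is a multiple of $P_\mu$. Since the $P_\mu$ form an orthogonal basis, every $V_\mu$ contains such a function. The function $d_\mu\phi_\mu$, where $d_\mu=\dim V_\mu$, reproduces the value at $o$ on $V_\mu$. Therefore
\begin{equation}\label{=proj}
\phi_\mu^H(\Exp(Z-\zeta))=\frac{P_\mu(\zeta)P_\mu(Z)}{d_\mu\|P_\mu\|^2},\qquad
\gamma_\mu=\frac{P_\mu(\zeta)^2}{d_\mu\|P_\mu\|^2}.
\end{equation}

Put $x=(\mu+\rho)/2$. The evaluation and norm formulas for Jacobi polynomials \cite{HS} give
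\begin{gather}
\frac{P_\mu(0)^2}{\|P_\mu\|^2}\doteq B_d(x)\prod_{i=1}^rD_{a,b}(x_i),\label{=planch}\\
D_{a,b}(x)=x\,\frac{\Gamma(x+\frac{a+b+1}2)\,\Gamma(x+\frac{a-b+1}2)}{\Gamma(x-\frac{a+b-1}2)\,\Gamma(x-\frac{a-b-1}2)} .\notag
\end{gather}
Here $B_d$ does not depend on $a,b$, and $B_2(x)=\prod_{i<j}(x_i^2-x_j^2)^2$. The spherical functions of $X$ correspond to $a_0=(m+m'-1)/2$ and $b_0=(m'-1)/2$, and for these parameters \eqref{=planch} is $d_\mu$. Note that $a_0+b_0=a+b$, so the variables $x$ are the same for both sets of parameters. The functional equation of $\Gamma$ gives
\begin{equation}\label{=shift}
D_{a_0,b_0}(x)=\omega_l(x^2)\,D_{a_0-l,\,b_0+l}(x),\qquad
\omega_l(x^2)=\prod_{j=0}^{l-1}\Big[x^2-\big(\tfrac{m-2}4-j\big)^2\Big],
\end{equation}
and we have $c_l(\mu+\rho)\doteq\prod_i\omega_l(x_i^2)$.

\begin{theorem}\label{Th:inv1}
In lines $1$--$6$ we have $\gamma_\mu=c_l(\rho)/c_l(\mu+\rho)$. Hence $C_lR'R=c_l(\rho)I$, and $R$ has a local inversion formula.
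\end{theorem}

\begin{proof}
Here we can take $\zeta=0$, and $(a,b)=(a_0-l,b_0+l)$. By \eqref{=proj}--\eqref{=shift} we get $\gamma_\mu^{-1}\doteq c_l(\mu+\rho)$, and the constant is fixed by $\gamma_0=1$. The distribution $F\mapsto c_l(\rho)^{-1}(C_lR'F)(o)$ is supported on the submanifolds through $o$, and it satisfies \eqref{=local}.
\end{proof}

In lines 7 and 8 we have $r=d=2$ and $a=b+1$, and the base point is $u=(1,-1)$. Let
\[
\mathcal L=(u^2-1)\partial_u^2+\big(a-b+(a+b+2)u\big)\partial_u+\big(\tfrac{a+b+1}2\big)^2
\]
be the Jacobi operator, so that $\mathcal Lp_k=x^2p_k$. We write $\mathcal L_i$ for its action in the variable $u_i$. For $f\in C^\infty(X)$ the function $f^H\circ\Exp$ is even in both coordinates, so it is a smooth function of $u$ near the base point. We define
\begin{equation}\label{=S}
S(f)=(\mathcal L_1-\mathcal L_2)\,\omega_l(\mathcal L_1)\,\omega_l(\mathcal L_2)\big[(u_1-u_2)f^H\big]\Big|_{u=(1,-1)} .
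\end{equation}
This is a finite combination of normal derivatives of $f^H$ at $o$. So $S$ is an $H$-invariant distribution supported on $Y$.

\begin{theorem}\label{Th:inv2}
In lines $7$ and $8$ the number $S(\phi_\mu)$ is non-zero and independent of $\mu$. Hence $S/S(1)$ gives a local inversion formula. With $y_i=\varepsilon_ix_i$ we have
\[
\gamma_\mu^{-1}\doteq(y_1+y_2)^2\,c_l(\mu+\rho).
\]
\end{theorem}

\begin{proof}
Put $p=p_{k_1}(-1)p_{k_2}(-1)$ and $\omega=\omega_l(x_1^2)\omega_l(x_2^2)$. From \eqref{=BK}, and from \eqref{=ends} with $\delta=1$, we get
\[
P_\mu(\zeta)\doteq(y_1-y_2)\,p,\qquad
S(P_\mu)\doteq(x_1^2-x_2^2)\,\omega\,(y_1+y_2)\,p .
\]
Also $\|P_\mu\|^2\doteq\|p_{k_1}\|^2\|p_{k_2}\|^2$, and $p_k(-1)^2/\|p_k\|^2\doteq D_{b,a}(x)$. Since $l=m_+/2$, we have $(b,a)=(a_0-l,b_0+l)$. Thus \eqref{=planch} and \eqref{=shift} give
\[
d_\mu\|P_\mu\|^2\doteq(x_1^2-x_2^2)^2\,\omega\,p^2\doteq P_\mu(\zeta)\,S(P_\mu).
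\]
The assertions now follow from \eqref{=proj} and Lemma \ref{Lem:plane}.
\end{proof}

Since $\varepsilon_1\varepsilon_2=-(-1)^{(\mu_1+\mu_2)/2}$, the function $\gamma_\mu^{-1}$ agrees with two different polynomials on two Zariski dense sets. A differential inverse of $R'R$ would be invariant and would have polynomial eigenvalues, so none exists. This completes the proofs of Theorems \ref{ThA} and \ref{ThB}.

\begin{remark}
(Relation to the Capelli identity.) In line 1 put $\beta=\frac d2(n-r')$. The substitution $i=l-1-j$ turns $m/2-1-2j$ into $2\beta-\rho_1+2i$. By \cite[Theorem 1.1]{SZ}, the operator $C_l$ is therefore $(-1)^{lr}$ times the Capelli-type operator $C_{\beta,l}$ of that paper. Theorem \ref{ThA} shows that the two hypotheses of \cite[Theorem 1.2]{SZ} are necessary for a local formula of any kind.
\end{remark}

\begin{remark}
(Scope of the classification.) Theorem \ref{ThA} does not settle Gelfand's problem for arbitrary families, and outside the reflective case there are further examples. If $X'\subset X$ is totally geodesic and $(X',Y)$ is in the table, then the transform over all translates of $Y$ in $X$ inherits a local inversion formula. Another example is the class of rotations by $\pi/2$ in $SO(3)$, which is not totally geodesic. All irreducible characters are $\pm1$ on it, so it has the same operator $R'R$ as $\mathbb RP^2\subset\mathbb RP^3$.
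\end{remark}

\end{document}
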